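\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{defi}[thm]{Definition}

\newcommand{\FO}{\ensuremath{\mathrm{FO}[<]}}
\newcommand{\FOd}{\ensuremath{\mathrm{FO}^2[<]}}
\newcommand{\Bsig}[1]{\ensuremath{\mathcal B\Sigma_{#1}[<]}}
\newcommand{\Sig}[1]{\ensuremath{\Sigma_{#1}[<]}}
\newcommand{\var}{\mathbf C}
\newcommand{\ap}{\mathbf A}
\newcommand{\trans}{\mathcal T}
\newcommand{\out}{\mathsf o}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{First-order extensions of rational transductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For rational languages, one can decide both whether a language is first-order
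definable and whether two languages can be separated by a first-order sentence.
For rational transductions, the first question has been lifted to every
decidable congruence class. The counterpart of the second is the
\emph{extension problem}: does a given partial transduction agree, on its
domain, with a transduction of the class?

We show that this problem is decidable for first-order logic. This generalizes
both Henckell's separation theorem and the decidability of first-order
definability for rational transductions. We then show that it is undecidable for
two-variable logic, and for every level of the quantifier alternation hierarchy
from the second one on, even with a unary output alphabet. Thus, unlike that of
definability, the decidability of separation does not transfer from languages to
transductions.
\end{abstract}

\section*{Introduction}

\begin{table}[h]
\centering\small
\begin{tabular}{@{}l|l|l|l@{}}
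 & Languages: & Transductions: & Transductions:\\
 & separation & definability & extension\\ \toprule
\FO & decidable \cite{Hen88,PZ16} & decidable \cite{FGL19} & \underline{decidable}\\
\FOd & decidable \cite{PRZ13} & decidable \cite{FGL19} & \underline{undecidable}\\
\Bsig2 & decidable \cite{PZ21} & decidable \cite{FGL19,PZ21} & \underline{undecidable}\\
\Bsig n, $n\ge3$ & & reduces to languages \cite{FGL19} & \underline{undecidable}\\
\bottomrule
\end{tabular}
\caption{Separation, definability and extension. The underlined entries are
proved here.}\label{table}
\end{table}

\subsection*{Definability and separation for rational languages}
By the theorems of Sch\"utzenberger~\cite{Sch65} and of McNaughton and
Papert~\cite{MP71}, a rational language is definable in first-order logic (\FO)
exactly when its syntactic congruence is aperiodic. The \emph{separation
problem} is more demanding. It asks for a sentence that holds on one given
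language and fails on another, and that may behave arbitrarily elsewhere. There
is then no single language whose syntactic congruence could be inspected.
Henckell~\cite{Hen88} solved this problem for \FO, in the equivalent terms of
pointlike sets~\cite{Alm99}. Separation has since become a main tool in the
study of fragments of \FO. It is decidable for the two-variable
fragment~\cite{PRZ13} and for the second level of the quantifier alternation
hierarchy~\cite{PZ21}.

\subsection*{Rational transductions}
Rational transductions are the partial functions on words computed by one-way
finite transducers. Using the canonical bimachine of Reutenauer and
Sch\"utzenberger~\cite{RS91}, Filiot, Gauwin and Lhote~\cite{FGL19} showed that
each of them has finitely many minimal bimachines. They deduced a transfer
theorem: for every decidable congruence class $\var$, one can decide whether a
rational transduction is realized by a $\var$-transducer.

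In that theorem the $\var$-transducer has to recognize the domain of the
transduction. Often, however, the domain is only a guarantee on the inputs, and
the behaviour on other words does not matter. For instance, $a^{2n}\mapsto
c^{2n}$ is not first-order definable, although a renaming of letters computes
it. This leads to the \emph{$\var$-extension problem}: is a given rational
transduction the restriction of one realized by a $\var$-transducer? It is to
transductions what separation is to languages. It is also the problem of
synthesizing a $\var$-transducer from a functional specification.

\subsection*{Contributions}
Our results are summarized in Table~\ref{table}. The first one is that the
extension problem is decidable for \FO\ (Theorem~\ref{thm:fo}). We
\emph{saturate} the given transducer with new input letters. Each of them stands
for a large power $x^m$ of a word, with its output extrapolated to $m=0$ in the
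free group. We prove that a first-order extension exists if and only if this
construction succeeds and yields a functional transducer.

The second result is that the extension problem is undecidable for \FOd\ and for
every level \Bsig n with $n\ge2$ (Theorem~\ref{thm:undec} and
Corollary~\ref{cor:undec}). This holds even for first-order transductions with
unary output. Each of these logics can recognize certain positions of a word
without being able to tell whether such a position exists. The outputs at these
positions behave as unknowns, on which a partial transduction can impose linear
equations.

\subsection*{Comparison with previous papers}
When outputs are ignored, saturation is Henckell's operation~\cite{Hen88},
applied to relations. The induction in Proposition~\ref{prop:routing} follows
the proof of Henckell's theorem by Place and Zeitoun~\cite{PZ16}, which builds
on an argument of Wilke~\cite{Wil99}. What we add is the extrapolation of
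outputs, and a form of the induction that only inserts letters, preserves the
output, and produces a first-order definable run.

The undecidability proof borrows two classical devices. One is the family of
nested words used to separate the levels of the alternation
hierarchy~\cite{BK78,Tho84}. The other is the guessing of an error in a run of a
counter machine, as done for weighted automata in~\cite{ABK11}. To our
knowledge, the extension problem for rational transductions had not been settled
for any of the logics above.

\section{Rational transductions and their extensions}

\subsection{Congruence classes and logic}
We use the terminology of~\cite{FGL19}. A \emph{congruence class} $\var$ gives,
for each finite alphabet $\Sigma$, a set of congruences of finite index on
$\Sigma^*$ that is closed under intersection and coarsening. A
\emph{$\var$-language} is a union of classes of such a congruence. These
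languages are closed under Boolean operations. For the class $\ap$ of aperiodic
congruences, they are the \FO-definable languages~\cite{Sch65,MP71}.

The fragment \FOd\ consists of the formulas with two variables. The fragment
\Sig n consists of the prenex formulas with at most $n$ blocks of quantifiers,
starting with a possibly empty existential block, and \Bsig n is its Boolean
closure. We identify \FOd\ and \Bsig n with the classes of congruences whose
equivalence classes they define.

A map on words is \emph{FO-definable} if it has finite range and the preimage of
each value is defined by an \FO-sentence. The same term applies to maps on pairs
$(w,i)$, where $i$ is a position of $w$, using formulas with one free variable.

\subsection{Transducers and bimachines}
Let $\Gamma$ be the output alphabet and let $G\supseteq\Gamma^*$ be the free
group over $\Gamma$. We write $|g|$ for the reduced length of $g\in G$. Roots
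are unique in $G$: if $g^p=h^p$ with $p\ne0$, then $g=h$. By cyclic reduction,
one can test in polynomial time whether $g$ has a $p$th root, and compute it.

A \emph{transducer} is a finite automaton with state set $Q$ whose transitions
$q\xrightarrow{a\mid g}q'$ read a letter $a$ and output a word $g\in\Gamma^*$.
In a \emph{$G$-transducer} the outputs lie in $G$. The output of a run is the
product of the outputs of its transitions. The machine is \emph{functional} if
all accepting runs on a same word have the same output. It then realizes a
partial function, and \emph{rational transductions} are those realized by
functional transducers. The value on the empty word plays no role in our
problems, so we assume that it is undefined. This is why initial and final
outputs are not needed.

A \emph{bimachine} consists of a morphism $\eta$ from $\Sigma^*$ onto a finite
monoid $N$, and of maps $\out:N\times\Sigma\times N\to\Gamma^*$ and
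$\lambda,\rho:N\to\Gamma^*$. For $w=a_1\cdots a_n$, let
\[
\out(l,w,r)=\prod_{i=1}^n
\out\bigl(l\,\eta(a_1\cdots a_{i-1}),\,a_i,\,\eta(a_{i+1}\cdots a_n)\,r\bigr).
\]
The bimachine computes the total function
$w\mapsto\lambda(\eta(w))\,\out(1,w,1)\,\rho(\eta(w))$. It is a
\emph{$\var$-bimachine} if the kernel of $\eta$ is in $\var$. Again we speak of
a \emph{$G$-bimachine} when the outputs lie in $G$.

We rely on two results of~\cite{FGL19}. First, a transduction is realized by a
functional transducer whose transition congruence is in $\var$ if and only if it
is the restriction of the function of a $\var$-bimachine to a $\var$-language.
Second, on nonempty words, aperiodic bimachines compute exactly the functions
$w\mapsto g(w,1)\cdots g(w,|w|)$ where $g$ is an FO-definable map into
$\Gamma^*$.

\subsection{The extension problem}
A \emph{$\var$-extension} of a transduction $f$ is a function that is computed
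by a $\var$-bimachine and agrees with $f$ on $\mathrm{dom}(f)$. The
\emph{$\var$-extension problem} asks whether the transduction realized by a
given functional transducer has a $\var$-extension. For $\var=\ap$ we speak of
\emph{first-order extensions}.

\begin{exa}
Let $L_0,L_1\subseteq\Sigma^+$ be disjoint rational languages, and let $f$ map
$L_0$ to $\epsilon$ and $L_1$ to a letter $c$. The words on which an aperiodic
bimachine outputs nothing form a first-order language. So $f$ has a first-order
extension exactly when $L_0$ and $L_1$ are separable in \FO. Moreover, a
rational transduction is first-order definable exactly when its domain is, and
it has a first-order extension. The $\ap$-extension problem therefore contains
both problems.
\end{exa}

\section{Saturation of a transducer}\label{sec:sat}

This section describes the construction on which the algorithm rests. We show
that it succeeds, and gives a functional $G$-transducer, whenever a first-order
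extension exists.

\subsection{The construction}
Let $\trans$ be a $G$-transducer in which every state lies on an accepting run.
For a word $u$, let $R(u)\subseteq Q\times Q$ be the set of pairs of states
connected by a run on $u$. The relations $R(u)$ with $u\ne\epsilon$ form the
\emph{transition semigroup} of $\trans$. For a relation $t$, let $t^\omega$ be
its idempotent power, and let
\[
t^\sharp=\bigcup_{n\ge0}t^\omega t^n .
\]
We have $t\,t^\sharp=t^\sharp t=t^\sharp t^\sharp=t^\sharp$.

\subsubsection*{One step}
Let $t$ be in the transition semigroup, and let $x$ be a shortest nonempty word
with $R(x)=t$. A pair $(q,q')\in t^\sharp$ belongs to arbitrarily large powers
of $t$. Hence we can choose a state $s$ and runs
\begin{equation}\label{eq:lasso}
q\xrightarrow{x^a\mid\alpha}s\xrightarrow{x^p\mid\beta}s
\xrightarrow{x^b\mid\gamma}q'
\qquad\text{with } 0\le a,b<|Q| \text{ and } 1\le p\le|Q| .
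\end{equation}
When $q=q'$ and $(q,q)\in t^\omega$, we choose $s=q$ and $a=b=0$.

The step \emph{fails} if, for one of the pairs, $\beta$ has no $p$th root in
$G$. Otherwise it adds a new input letter $z_t$ and, for each
$(q,q')\in t^\sharp$, the transition
\begin{equation}\label{eq:new}
q\xrightarrow{z_t\ \mid\ \alpha\,\delta^{-(a+b)}\,\gamma}q'
\qquad\text{where }\delta^p=\beta .
\end{equation}
To see the meaning of this output, iterate the loop in~\eqref{eq:lasso}. This
gives runs on $x^m$ with output $\alpha\delta^{m-(a+b)}\gamma$, for all
$m\in a+b+p\mathbb N$. The new transition carries the value of this expression
at $m=0$.

\subsubsection*{The saturated transducer}
We repeat the step until every element $t$ of the current transition semigroup
has its letter $z_t$. This takes at most $2^{|Q|^2}$ steps. If none of them
fails, we say that saturation \emph{succeeds}, and we denote the result by
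$\trans^\sharp$. The choices made along the way are arbitrary. On words over the
original alphabet, $\trans^\sharp$ has the same runs as $\trans$. For every $t$
in its transition semigroup:
\begin{itemize}
\item[(S1)] $R(z_t)=t^\sharp$;
\item[(S2)] if $(s,s)\in t^\omega$, then $s\xrightarrow{z_t\mid 1}s$ is a
transition.
\end{itemize}

\begin{exa}
Take the transitions $0\xrightarrow{a\mid v}1$ and
$1\xrightarrow{a\mid\epsilon}0$, and $x=a$. If $v=cd$, the step fails. If
$v=cc$, it adds loops with output $1$, a transition from $0$ to $1$ with output
$c$, and a transition from $1$ to $0$ with output $c^{-1}$. The new letter thus
allows a run to change its parity, and corrects the output accordingly.
\end{exa}

\subsection{Saturation preserves aperiodic extensions}

\begin{lem}\label{lem:two}
Let $u,g,v,u',h,v'\in G$. If $ug^mv=u'h^mv'$ holds for two distinct integers
$m$, then $ugu^{-1}=u'hu'^{-1}$, and the equality holds for all $m\in\mathbb Z$.
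\end{lem}
\begin{proof}
Let $d\neq 0$ be the difference of the two integers. Multiplying one equality by
the inverse of the other gives $(ugu^{-1})^d=(u'hu'^{-1})^d$. The first claim
follows since roots are unique. Increasing $m$ by one multiplies both sides on
the left by this same element, which gives the second claim.
\end{proof}

We say that a $G$-bimachine \emph{covers} a $G$-transducer if the output of
every accepting run on a word $w$ is the value of the bimachine on $w$.

\begin{prop}\label{prop:sound}
If $\trans$ is covered by an aperiodic $G$-bimachine, then saturation succeeds
and $\trans^\sharp$ is functional.
\end{prop}
\begin{proof}
A covered $G$-transducer is functional. So it suffices to show that one step
does not fail, and that its result is again covered by an aperiodic
$G$-bimachine.

Let $(\eta,\out,\lambda,\rho)$ cover $\trans$, and let $F$ be the function it
computes. Let $x$ be the word used in the step, and write $z=z_t$. By
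aperiodicity there is $k\ge1$ with $\eta(x^k)=\eta(x^{k+1})$. Call this element
$e$. For all $l,r$ and all $m\ge2k$, we have $\eta(x^m)=e$ and
\begin{equation}\label{eq:pump}
\out(l,x^m,r)=\out(l,x^k,er)\;\out(le,x,er)^{m-2k}\;\out(le,x^k,r).
\end{equation}

Consider a loop $s\xrightarrow{x^p\mid\beta}s$. Let $w_0$ lead from an initial
state to $s$ with output $u$, and let $w_1$ lead from $s$ to a final state with
output $v$. By~\eqref{eq:pump}, there are $u',h,v'\in G$ such that, for all
large $n$,
\[
u\beta^nv=F(w_0x^{pn}w_1)=u'(h^p)^nv'.
\]
By Lemma~\ref{lem:two}, $\beta$ is conjugate to $h^p$, so it has a $p$th root.
Hence the step does not fail.

We extend the bimachine to the new letter. Let $\eta(z)=e$, and let
$\out(l,z,r)$ be the right-hand side of~\eqref{eq:pump} for $m=0$. The monoid is
unchanged, so the new bimachine is aperiodic.

Take an accepting run on a word $w=w_0zw_1\cdots zw_n$, where no $w_i$ contains
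$z$. For $\mathbf m=(m_1,\dots,m_n)\in\mathbb N^n$, let
$w[\mathbf m]=w_0x^{m_1}w_1\cdots x^{m_n}w_n$. By~\eqref{eq:pump}, there is an
expression
\[
P(\mathbf m)=u_0h_1^{m_1}u_1\cdots h_n^{m_n}u_n
\]
over $G$ that equals $F(w[\mathbf m])$ when all $m_i\ge2k$, and such that
$P(\mathbf 0)$ is the value of the new bimachine on $w$. Let $a_i,b_i,p_i$ and
$\delta_i$ be the data of the $i$th $z$-transition of the run.
By~\eqref{eq:lasso} and~\eqref{eq:new}, there is an expression
\[
P'(\mathbf m)=v_0\delta_1^{m_1}v_1\cdots\delta_n^{m_n}v_n
\]
that is the output of an accepting run of $\trans$ on $w[\mathbf m]$ when all
$m_i\in a_i+b_i+p_i\mathbb N$, and such that $P'(\mathbf 0)$ is the output of
the given run.

Since $\trans$ is covered, $P$ and $P'$ agree on a product
$E_1\times\dots\times E_n$ of infinite sets. By Lemma~\ref{lem:two} we may
replace $E_1$ by $\mathbb Z$, then $E_2$, and so on. Hence
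$P(\mathbf 0)=P'(\mathbf 0)$.
\end{proof}

\section{Characterization of first-order extensions}\label{sec:fo}

We now prove that the necessary condition of Section~\ref{sec:sat} is
sufficient.

\begin{thm}\label{thm:fo}
Let $f$ be realized by a functional transducer $\trans$ whose states all lie on
accepting runs. Then $f$ has a first-order extension if and only if the
saturation of $\trans$ succeeds and $\trans^\sharp$ is functional. In
particular, the $\ap$-extension problem is decidable, in doubly exponential
time.
\end{thm}

The proof has three steps. We first identify places where a letter $z_t$ can be
inserted without changing the output. We then insert enough of these letters for
an accepting run to become FO-definable. Finally we remove the inverses from the
outputs of this run.

In the next two subsections, we assume that saturation succeeds and that
$\trans^\sharp$ is functional. Words are taken over the alphabet of
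$\trans^\sharp$. We write $T$ for its transition semigroup and $Z$ for the set
of the letters $z_t$.

\subsection{Neutral insertions}
Write $u\preceq u'$ if, whenever a word $xuy$ is accepted by $\trans^\sharp$,
the word $xu'y$ is accepted with the same output. This is a preorder, and it is
compatible with concatenation.

We will use the following property of an idempotent relation $e$ on $Q$:
\begin{equation}\label{eq:idem}
\text{if }(q,q')\in e,\text{ then }(q,s),(s,s),(s,q')\in e
\text{ for some state }s.
\end{equation}
Indeed, $e=e^{|Q|+2}$, and a path of that length repeats an inner state.

\begin{lem}\label{lem:insert}
Let $t\in T$ and $e=t^\omega$. If $R(u)e=R(u)$ and $eR(v)=R(v)$, then
$uv\preceq uz_tv$.
\end{lem}
\begin{proof}
Suppose that an accepting run on $xuvy$ reads $uv$ from $q$ to $q'$. Then
$(q,q')\in R(u)\,e\,R(v)$. By~\eqref{eq:idem}, there is a state $s$ with
$(q,s)\in R(u)e=R(u)$, $(s,s)\in e$ and $(s,q')\in eR(v)=R(v)$. So some
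accepting run on $xuvy$ is in state $s$ between $u$ and $v$. By functionality,
it has the same output as the first one. By (S2), we can insert in it a loop on
$z_t$ with output $1$.
\end{proof}

\subsection{First-order definable runs}
For a nonempty set $B\subseteq T$, let $\gen B$ be the least subsemigroup of $T$
that contains $B$ and is closed under $t\mapsto t^\sharp$. It exists by (S1). We
also use $B$ as an alphabet.

\begin{defi}\label{def:routing}
A \emph{routing} for $B$ assigns to each word $w=b_1\cdots b_n\in B^+$ an
element $S(w)\in\gen B$ and words $y_1,\dots,y_{n-1}\in Z^*$. The maps
$w\mapsto S(w)$ and $(w,i)\mapsto y_i$ must be FO-definable, and must satisfy
the following.
\begin{enumerate}
\item[(a)] $S(w)=b_1R(y_1)b_2\cdots R(y_{n-1})b_n$.
\item[(b)] If $u_1,\dots,u_n$ are words with $R(u_i)=b_i$, then
$u_1\cdots u_n\preceq u_1y_1u_2\cdots y_{n-1}u_n$.
\item[(c)] For all $q,q'\in Q$, there is an FO-definable map
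$(w,i)\mapsto(p_i,p'_i)\in Q^2$ such that, whenever $(q,q')\in S(w)$,
\[
p_1=q,\qquad p'_n=q',\qquad (p_i,p'_i)\in b_i\ \ (i\le n),\qquad
(p'_i,p_{i+1})\in R(y_i)\ \ (i<n).
\]
\end{enumerate}
\end{defi}

\begin{lem}\label{lem:base}
If $B$ is a singleton, or if the semigroup generated by $B$ is a group, then $B$
has a routing.
\end{lem}
\begin{proof}
If $B=\{b\}$, let $e=b^\omega$, choose $k\ge1$ with $b^k=e$, and let $y=z_b$. If
$B$ generates a group $H$, let $e$ be its identity, let $k=1$, and let $y$ be
the concatenation of the letters $z_h$, for $h\in H$, in any order.

Put $J=R(y)\in\gen B$. In the first case, $J=b^\sharp$. In the second case, each
$h^\sharp$ is a union of elements of $H$ among which are $e$ and $h$, so $J$ is
the union of all the relations in $H$. In both cases,
\[
bJ=Jb=JJ=J\qquad\text{for all }b\in B.
\]

Let $y_i=y$ if $k\le i\le n-k$, and $y_i=\epsilon$ otherwise. Define $S(w)$
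by (a). Then $S(w)=J$ as soon as $n\ge2k$, so $S$ is FO-definable.

For (b), insert the letters of the words $y_i$ one at a time. Each is a letter
$z_t$ with $t^\omega=e$. At each insertion, the relations of the words to the
left and to the right are unchanged by multiplication with $e$. In the first
case this is because they are products of copies of $b$ and $b^\sharp$, with at
least $k$ copies of $b$. In the second case, they are nonempty products of
elements $h$ and $h^\sharp$ with $h\in H$. So Lemma~\ref{lem:insert} applies.

For (c), the finitely many words with $n\le2k$ are treated individually. For
$n>2k$, consider the factorization
\[
(b_1\cdots b_k\,y)\,(b_{k+1}\,y)\cdots(b_{n-k-1}\,y)\,
(b_{n-k}\,y\,b_{n-k+1}\cdots b_n).
\]
Every factor has bounded length and evaluates to $J$. Given $(q,q')\in J$, fix a
state $s$ as in~\eqref{eq:idem} for the idempotent $J$. Place $q$ at the
beginning, $q'$ at the end, and $s$ between any two consecutive factors. Inside
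a factor, choose suitable states as a function of the factor and of the states
at its two ends. This map is FO-definable.
\end{proof}

\begin{prop}\label{prop:routing}
Every nonempty $B\subseteq T$ has a routing.
\end{prop}
\begin{proof}
We use induction on $(|\gen B|,|B|)$, ordered lexicographically. By
Lemma~\ref{lem:base}, we may assume that $|B|\ge2$.

Suppose first that $b\gen B=\gen B=\gen Bb$ for all $b\in B$. Then
multiplication by an element of $B$, on either side, is a permutation of
$\gen B$. The semigroup generated by $B$ is therefore finite and cancellative.
So it is a group, and Lemma~\ref{lem:base} applies.

Otherwise, up to left-right symmetry, there is $b\in B$ such that $C=b\gen B$ is
a proper subset of $\gen B$. The set $C$ is a subsemigroup, and it is closed
under $\sharp$ because $t^\sharp=t\,t^\sharp$. Thus $\gen C=C$. Let
$B'=B\setminus\{b\}$. The sets $\{b\}$, $B'$ and $C$ all have routings, by
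Lemma~\ref{lem:base} and by induction. Let $S_b$, $S'$ and $S_C$ be their maps.

Every $w\in B^+$ has a unique factorization
\[
w=v_0\,(b^{n_1}v_1)\cdots(b^{n_m}v_m)\,b^{n_{m+1}}
\]
with $m\ge0$, $v_0\in B'^*$, $n_{m+1}\ge0$, and $n_j\ge1$, $v_j\in B'^+$ for
$1\le j\le m$. We call the factors in parentheses \emph{blocks}. Let
$c_j=S_b(b^{n_j})S'(v_j)$. Since $S_b(b^{n_j})$ is $b^{n_j}$ or
$b^\sharp=b\,b^\sharp$, we have $c_j\in C$.

Inside each $v_j$, insert the words given by the routing for $B'$. Inside each
$b^{n_j}$, insert those given by the routing for $\{b\}$. Between consecutive
blocks, insert the words that the routing for $C$ assigns to $c_1\cdots c_m$.
Insert nothing elsewhere, and let
\[
S(w)=S'(v_0)\;S_C(c_1\cdots c_m)\;S_b(b^{n_{m+1}}),
\]
where factors with an empty argument are omitted. Then $S(w)\in\gen B$, and (a)
holds.

For (b), first perform the insertions inside the $v_j$ and the $b^{n_j}$.
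By (a), the word standing in place of the $j$th block then has relation $c_j$.
So property (b) for $C$ justifies the insertions between blocks.

For (c), let $(q,q')\in S(w)$. First choose intermediate states between the at
most three factors of $S(w)$, as a function of these factors and of $q,q'$. Then
use (c) for $C$ to obtain, for each block, a pair of states in $c_j$. Then
choose a state between $b^{n_j}$ and $v_j$, as a function of this pair, of
$S_b(b^{n_j})$ and of $S'(v_j)$. Finally use (c) for $\{b\}$ and for $B'$.

All these maps are FO-definable. The factors $v_j$ and $b^{n_j}$ are the maximal
factors over $B'$ and over $\{b\}$, so formulas can be relativized to them. A
formula on $c_1\cdots c_m$ is translated by restricting its quantifiers to the
first positions of blocks, and by replacing each letter test with the definition
of $c_j$.
\end{proof}

\begin{cor}\label{cor:group}
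There is an FO-definable map $g$ into $G$ such that $f(w)=g(w,1)\cdots g(w,|w|)$
for all $w\in\mathrm{dom}(f)$.
\end{cor}
\begin{proof}
Let $B$ be the set of relations $R(a)$, for $a$ in the original alphabet. Given
$w=a_1\cdots a_n$, apply a routing for $B$ to $R(a_1)\cdots R(a_n)$, and let
$w'=a_1y_1\cdots y_{n-1}a_n$. By (a), the relation $R(w')$ is an FO-definable
function of $w$.

If $R(w')$ contains no pair of an initial and a final state, let $g(w,i)=1$.
Otherwise take the least such pair, for some fixed order, and the states
$p_i,p'_i$ given by (c). Let $g(w,i)$ be the output of a fixed transition on
$a_i$ from $p_i$ to $p'_i$, followed, if $i<n$, by the output of a fixed run on
$y_i$ from $p'_i$ to $p_{i+1}$. The product of the $g(w,i)$ is then the output
of an accepting run on $w'$. If $w\in\mathrm{dom}(f)$, then by (b) the word $w'$
is accepted, with output $f(w)$.
\end{proof}

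\subsection{From the free group back to words}

\begin{lem}\label{lem:positive}
Let $f$ be a rational transduction. Suppose that there is an FO-definable map
$g$ into $G$ with $f(w)=g(w,1)\cdots g(w,|w|)$ on $\mathrm{dom}(f)$. Then $f$
has a first-order extension.
\end{lem}
\begin{proof}
Write each $g(w,i)$ as a reduced word, and let $Y$ be the concatenation of these
words, without further reduction. Let $\pi_j\in G$ be the value of the prefix of
$Y$ of length $j$. For $w\in\mathrm{dom}(f)$, the sequence $(\pi_j)$ is a walk
from $1$ to $f(w)$ in the Cayley graph of $G$, which is a tree. We show that the
geodesic can be extracted from this walk in \FO.

Fix a transducer for $f$. Consider its accepting runs, where the $i$th
transition of a run on $w$ is annotated with $g(w,i)$. They form a rational
language, and we fix a deterministic automaton for it. Take a prefix of an
annotated run. Let $v\in\Gamma^*$ be its output and let $\pi$ be the product of
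its annotations. For any continuation to an accepted word, with corresponding
values $v'$ and $\pi'$, we have $vv'=\pi\pi'$. So $v^{-1}\pi=v'\pi'^{-1}$
depends only on the state of the automaton, and it takes finitely many values.

Hence there is a constant $K$ with the following property. For each
$w\in\mathrm{dom}(f)$, there are prefixes $v_0,v_1,\dots$ of $f(w)$, of
nondecreasing length, with $|v_j^{-1}\pi_j|\le K$ for all $j$. If
$\pi_j=\pi_{j'}$ and $j\le l\le j'$, it follows that
$|v_j^{-1}v_l|\le|v_j^{-1}v_{j'}|\le2K$, and so $|\pi_j^{-1}\pi_l|\le4K$.

Let $D$ be the language of words over $\Gamma\cup\Gamma^{-1}$ that have value
$1$ and whose prefixes all have reduced length at most $4K$. We have shown that,
for $w\in\mathrm{dom}(f)$, the equality $\pi_j=\pi_{j'}$ holds if and only if
the factor of $Y$ between $j$ and $j'$ is in $D$. The language $D$ is recognized
by the ball of radius $4K$ of the Cayley graph. This automaton is counter-free:
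if $u^n$ labels a loop with $n\ge1$, then $u$ has value $1$, since $G$ is
torsion-free. So $D$ is \FO-definable~\cite{MP71}. A position of $Y$ is a
position of $w$ together with a bounded offset, and its letter is FO-definable.
Thus, on $\mathrm{dom}(f)$, the equality $\pi_j=\pi_{j'}$ is expressed by
first-order formulas on $w$.

The successive crossings of an edge of a tree alternate in direction. An edge
therefore lies on the geodesic from $1$ to $f(w)$ exactly when it is crossed,
and its first and last crossings have the same direction. Say that a letter of
$Y$ is \emph{kept} if it is the last crossing of such an edge. After the last
crossing of a geodesic edge, the walk never meets an earlier geodesic edge. So
the kept letters, in their order, spell $f(w)$.

Being kept is a first-order condition on the equalities $\pi_j=\pi_{j'}$. Let
position $i$ output those letters of $g(w,i)$ that belong to $\Gamma$ and
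satisfy the resulting formula. This defines a first-order extension of $f$.
\end{proof}

\subsection{The decision procedure}

\begin{proof}[Proof of Theorem~\ref{thm:fo}]
The condition is necessary by Proposition~\ref{prop:sound}. It is sufficient by
Corollary~\ref{cor:group} and Lemma~\ref{lem:positive}.

Functionality of a $G$-transducer is tested by the usual squaring
construction~\cite{BCPS03}. Take the product of the automaton with itself, and
keep the pairs of states that lie on accepting runs. The machine is functional
if and only if these pairs can be labelled by elements of $G$ so that initial
and final pairs have label $1$, and each transition with outputs $(g,g')$ leads
from a label $d$ to the label $g^{-1}dg'$. A graph search checks this in
polynomial time.

Let $N=2^{|Q|^2}$. Saturation takes at most $N$ steps, and each word $x$ has
length at most $N$. A step multiplies the maximal length of an output by at most
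$4|Q|^2N$. So $\trans^\sharp$ has doubly exponential size, and it is computed in
doubly exponential time.
\end{proof}

\section{Undecidability below first-order logic}\label{sec:undec}

In this section we show that Theorem~\ref{thm:fo} has no analogue for the
fragments of Table~\ref{table}. We consider congruence classes $\var$ with three
properties.
\begin{enumerate}
\item[(1)] Every \FOd-definable language is a $\var$-language.
\item[(2)] If $L\subseteq\Sigma^*$ is a $\var$-language, $A\subseteq\Sigma$ and
$b\in\Sigma\setminus A$, then $\Sigma^*b\,(L\cap A^*)$ is a $\var$-language.
\item[(3)] There is $h\ge1$ such that every $\var$-language is
\Bsig h-definable.
\end{enumerate}

\begin{thm}\label{thm:undec}
If $\var$ satisfies (1)--(3), then the $\var$-extension problem is undecidable.
This holds even for first-order definable transductions with a unary output
alphabet.
\end{thm}

We first find two languages that $\var$ cannot separate, although it can
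recognize a position that occurs only in one of them. We then turn the halting
problem into a question on bounded solutions of linear equations, and we encode
these equations in a transduction.

\subsection{Hidden markers}
Let $A_k=\{a,\$_1,\dots,\$_k\}$. Define languages $X_k,Y_k\subseteq A_k^*$ by
\[
X_0=\{\epsilon\},\quad Y_0=\{a\},\qquad
X_{k+1}=(Y_k\$_{k+1})^*,\quad Y_{k+1}=X_{k+1}\,X_k\$_{k+1}\,X_{k+1}.
\]
By induction, $X_k$ and $Y_k$ are disjoint and \FO-definable. The next lemma is
a standard argument from the study of the alternation hierarchy~\cite{Tho84}.

\begin{lem}\label{lem:sipser}
No \Bsig h-definable language separates $X_h$ from $Y_h$.
\end{lem}
\begin{proof}
Fix $r$. Write $u\le_k v$ if every \Sig k-sentence with at most $r$ quantifiers
in each block that holds in $u$ also holds in $v$. Here a Boolean combination
using only $\wedge$ and $\vee$ is allowed after each block. By the usual
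composition of Ehrenfeucht--Fra\"iss\'e games, $u\le_kv$ implies $xuy\le_kxvy$,
also when $x$ and $y$ carry distinguished positions.

We find $u_k\in X_k$ and $v_k\in Y_k$ with $u_k\le_{k+1}v_k$. For $k=0$, we have
$\epsilon\le_1a$. Assume that $u_k$ and $v_k$ are known, and let
$\$=\$_{k+1}$. Choose $N\ge r$ so large that all the words $(v_k\$)^n$ with
$n\ge N$ satisfy the same first-order sentences of quantifier rank $(k+2)r$. Let
\[
u_{k+1}=(v_k\$)^{3N+1},\qquad v_{k+1}=(v_k\$)^N\,u_k\$\,(v_k\$)^N.
\]
Suppose that $u_{k+1}$ satisfies a sentence $\exists x_1\cdots\exists x_r\,\phi$
of the kind considered for $\le_{k+2}$, so that $\neg\phi$ is of the kind
considered for $\le_{k+1}$. Fix witnesses for $x_1,\dots,x_r$. One of the $N+1$
middle copies of $v_k$ contains no witness. Replacing it by $u_k$ preserves
$\phi$, since $u_k\le_{k+1}v_k$. By the choice of $N$, the sentence then also
holds in $v_{k+1}$. Thus $u_{k+1}\le_{k+2}v_{k+1}$.

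A \Bsig h-sentence and its negation are both equivalent to \Sig{h+1}-sentences.
For $r$ large enough, it therefore has the same value on $u_h$ and $v_h$.
\end{proof}

We work over one alphabet $\Sigma\supseteq A_h$, which is specified in
Section~\ref{sec:red} and does not depend on the instance of the reduction.
By (1), a $\var$-language over $\Sigma$ separates $X_0$ from $Y_0$. By (3) and
Lemma~\ref{lem:sipser}, none separates $X_h$ from $Y_h$. So we can fix $k<h$ and
a $\var$-language $L$ with $X_k\subseteq L$ and $Y_k\cap L=\emptyset$, such that
no $\var$-language separates $X=X_{k+1}$ from $Y=Y_{k+1}$.

A \emph{marker} of a word is a position with letter $\$_{k+1}$ whose left
context belongs to
\[
\Sigma^*(\Sigma\setminus A_k)(L\cap A_k^*).
\]
This is a $\var$-language by (2). The reduction uses only the following two
facts.
\begin{itemize}
\item[(M1)] A factor preceded by a letter outside $A_k$ contains no marker if it
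is in $X$, and exactly one marker if it is in $Y$.
\item[(M2)] For every congruence $\sim$ of $\var$ over $\Sigma$, there are
$x\in X$ and $y\in Y$ with $x\sim y$.
\end{itemize}
The first follows from the definitions of $X$, $Y$ and $L$. If the second
failed, the union of the $\sim$-classes that meet $X$ would separate $X$ from
$Y$.

\subsection{Counter machines and linear equations}

\subsubsection*{Certificates}
In a deterministic two-counter machine, each non-halting state has either one
transition, which increments a counter, or two transitions, which respectively
decrement a counter and test that the same counter is zero. Halting states have
no transition. By~\cite{Min67}, we can fix such a machine $M$ for which it is
undecidable, given $m$, whether $M$ halts from the counter values $(m,0)$.

Let $\Delta$ consist of the transitions of $M$ and of one more letter $\iota$,
which increments the first counter. Let $K_m$ be the set of nonempty prefixes of
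the words $\iota^m\pi$, where $\pi$ is a path from the initial state in the
control graph of $M$. This language is \FO-definable. When a word of $K_m$ is
executed from $(0,0)$, an \emph{error} is a zero test on a positive counter, or
a decrement of a null counter. The words without errors are the prefixes of a
single finite or infinite word, which we call \emph{the computation}.

Let $\mathcal N$ be the following automaton over $\Delta$. Its transitions have
\emph{effects} in $\{-1,0,1\}^2$, and its states are $\mathsf{run}$,
$\mathsf{free}$, $\mathsf{keep}_1$, $\mathsf{keep}_2$ and $\mathsf{quit}$.
\begin{itemize}
\item The state $\mathsf{run}$ has a loop on each letter, with the effect of
that letter on the counters.
\item On a zero test of counter $j$, one may go from $\mathsf{run}$ to
$\mathsf{free}$, with effect $-1$ on counter $j$ and $0$ on the other.
\item On a decrement of counter $j$, one may go from $\mathsf{run}$ to
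$\mathsf{keep}_j$, with effect $(0,0)$.
\item On each letter, $\mathsf{free}$ has a loop with each effect in
$\{-1,0\}^2$. The state $\mathsf{keep}_j$ has those of these loops whose $j$th
component is $0$. The state $\mathsf{quit}$ has a loop with effect $(0,0)$.
\end{itemize}
The initial states are $\mathsf{run}$ and $\mathsf{quit}$. All states except
$\mathsf{run}$ are final. A \emph{certificate} for $v\in K_m$ is an accepting
run on $v$ with total effect $(0,0)$. Its \emph{cost} is the number of loops it
takes on $\mathsf{quit}$. Every $v$ has a certificate of cost $|v|$.

\begin{lem}\label{lem:cert}
If the computation is infinite, then every certificate for a nonempty prefix $v$
of it has cost $|v|$.

If the computation is finite, then there are an integer $b$ and a choice of a
certificate for each $v=\tau_1\cdots\tau_n\in K_m$ with the following
properties, where $\bar v=\tau_1\cdots\tau_{\min(n,b)}$. The cost depends only
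on $\bar v$, and the $i$th transition depends only on $\bar v$, $\tau_i$ and
$\min(i,b+1)$.
\end{lem}
\begin{proof}
Let $v$ have no error. An accepting run that starts in $\mathsf{run}$ has to
leave this state. If it moves to $\mathsf{free}$, then some counter becomes
negative and never increases again. If it moves to $\mathsf{keep}_j$, then
counter $j$ is positive and never changes again. In both cases the total effect
is not $(0,0)$. So every certificate stays in $\mathsf{quit}$.

Suppose that the computation has finite length $\ell$, and let $b=2\ell+1$. If
$n<b$, take the certificate that stays in $\mathsf{quit}$. If $n\ge b$, then the
first error of $v$ is among its first $\ell$ letters. Stay in $\mathsf{run}$ up
to this error, and leave $\mathsf{run}$ on it. Both counters are then between
$0$ and $\ell$, and counter $j$ is null if the new state is $\mathsf{keep}_j$.
Bring the counters to zero during the next $\ell$ steps, and use the loops with
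effect $(0,0)$ afterwards.
\end{proof}

\subsubsection*{Equations}
Let $\Theta$ be the set of transitions of $\mathcal N$. Let $I$ consist of all
subsets of $\Theta$ and of one more index $*$. A \emph{marking} of a word
$v=\tau_1\cdots\tau_n$ is a sequence $J_1,\dots,J_n$ of subsets of $I$. It
stands for the following equation, in unknowns $\xi_{i,s}\in\mathbb N$ with
$1\le i\le n$ and $s\in I$:
\begin{equation}\label{eq:marking}
\sum_{i=1}^n\ \sum_{s\in J_i}\xi_{i,s}=\bigl|\{i\mid J_i\ne\emptyset\}\bigr| .
\end{equation}
The \emph{tests} of $v$ are the markings listed below. The sets $J_i$ that are
not mentioned are empty.
\begin{itemize}
\item[(T0)] All $J_i$ are empty.
\item[(T1)] For some $i$ and $S\subseteq\Theta$:
$J_i=\{S\}\cup\{\{t\}\mid t\in\Theta\setminus S\}$.
\item[(T2)] For some $i$: $J_i=\{S\}$, where $S$ is the set of transitions that
read $\tau_i$, leave an initial state if $i=1$, and enter a final state if
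$i=n$.
\item[(T3)] For some $i<n$ and some state $q$: $J_i=\{\Theta,\mathit{In}_q\}$
and $J_{i+1}=\{\Theta\setminus\mathit{Out}_q\}$. Here $\mathit{In}_q$ and
$\mathit{Out}_q$ are the sets of transitions that enter and leave $q$.
\item[(T4)] For some $j\in\{1,2\}$:
$J_i=\{\mathit{Inc}_j,\Theta\setminus\mathit{Dec}_j\}$ for all $i$. Here
$\mathit{Inc}_j$ and $\mathit{Dec}_j$ are the sets of transitions with effect
$1$ and $-1$ on counter $j$.
\item[(T5)] $J_1=\{W,*\}$ and $J_i=\{W\}$ for all $i>1$. Here $W$ is the set of
transitions that are not loops on $\mathsf{quit}$.
\end{itemize}

\begin{lem}\label{lem:equations}
A family $(\xi_{i,s})$ satisfies the equations of all tests of $v$ if and only
if there is a certificate $t_1\cdots t_n$ for $v$, of cost $\xi_{1,*}$, such
that for all $i$ and $S\subseteq\Theta$, the number $\xi_{i,S}$ is $1$ if
$t_i\in S$ and $0$ otherwise.
\end{lem}
\begin{proof}
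When $S$ is a singleton, (T1) says that $\sum_t\xi_{i,\{t\}}=1$. This selects
one transition $t_i$. The other tests (T1) then say that $\xi_{i,S}$ indicates
whether $t_i\in S$. Given this, (T2) and (T3) say that $t_1\cdots t_n$ is an
accepting run on $v$. In (T4), position $i$ contributes $1$ plus the effect of
$t_i$ on counter $j$, so these tests say that the total effect is $(0,0)$.
Finally, (T5) says that $\xi_{1,*}$ is the cost.
\end{proof}

\subsection{The reduction}\label{sec:red}
Let $\Sigma$ be the disjoint union of $A_h$, $\Delta$ and $\{\#_s\mid s\in I\}$,
and fix an order on $I$. An \emph{encoding} of a marking $J_1,\dots,J_n$ of
$v=\tau_1\cdots\tau_n$ is a word
\[
\prod_{i=1}^n\Bigl(\tau_i\prod_{s\in I}\#_s\,u_{i,s}\Bigr)
\qquad\text{where } u_{i,s}\in Y\text{ if }s\in J_i,\text{ and }
u_{i,s}\in X\text{ otherwise.}
\]
We call $u_{i,s}$ the \emph{slot} $(i,s)$. An encoding determines $v$ and the
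marking.

Let $f_m$ be the transduction whose domain is the set of encodings of tests of
words of $K_m$, and which maps such an encoding to $c^d$, where $d$ is the
right-hand side of~\eqref{eq:marking}. The domain is \FO-definable, because $X$,
$Y$, $K_m$ and the list of tests are. The output is obtained by producing $c$ at
the letter $\tau_i$ whenever some slot $(i,s)$ is in $Y$. So $f_m$ is
first-order definable, and a transducer for it can be computed from $m$.
Theorem~\ref{thm:undec} now follows from the next proposition.

\begin{prop}
The transduction $f_m$ has a $\var$-extension if and only if $M$ halts from
$(m,0)$.
\end{prop}
\begin{proof}
Suppose that $M$ halts. For $v\in K_m$, take the certificate of
Lemma~\ref{lem:cert}, and the corresponding solution $(\xi_{i,s})$ of
Lemma~\ref{lem:equations} with $\xi_{i,*}=0$ for $i>1$. We describe a bimachine
that outputs $c^{\xi_{i,s}}$ on a marker in slot $(i,s)$, and nothing elsewhere.
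By (M1) and~\eqref{eq:marking}, it agrees with $f_m$ on its domain.

The number $\xi_{i,s}$ is determined by $s$, $\tau_i$, $\min(i,b+1)$ and
$\bar v$. At a position of slot $(i,s)$, these data are in turn determined by
the following:
\begin{itemize}
\item the last letter of the form $\#_s$ in the left context;
\item the last letter of $\Delta$ in the left context;
\item for each of the two contexts, its first $b+1$ letters from $\Delta$, or
all of them if there are fewer.
\end{itemize}
Each of these has finitely many values. They are described by languages of the
form $\Sigma^*\sigma A^*$ with $\sigma\notin A$, and by languages
$E^*\sigma_1E^*\cdots\sigma_jE^*$ and $E^*\sigma_1\cdots E^*\sigma_j\Sigma^*$
with $E=\Sigma\setminus\Delta$ and $\sigma_1,\dots,\sigma_j\in\Delta$. These
products are unambiguous, so they are \FOd-definable~\cite{TW98}. By (1) they
are $\var$-languages. The left contexts of markers also form a $\var$-language.
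A single congruence of $\var$ recognizes these finitely many languages, and it
gives the required $\var$-bimachine.

Conversely, suppose that a $\var$-bimachine $(\eta,\out,\lambda,\rho)$ extends
$f_m$. By (M2), there are $x\in X$ and $y\in Y$ with $\eta(x)=\eta(y)$. Let $H$
be the maximum of $|\out(l,y,r)|$ over all $l$ and $r$.

Fix $v\in K_m$, and consider only the encodings of markings of $v$ in which
every slot is $x$ or $y$. Exchanging $x$ and $y$ in one slot changes neither the
image of the whole word under $\eta$, nor the images of the two contexts of any
position outside this slot. It therefore changes only the output produced inside
the slot.

The encoding of (T0) has $x$ in all slots and is mapped to $\epsilon$. So, in
all the encodings considered, output is produced only in the slots that contain
$y$. Let $\xi_{i,s}\le H$ be the length of the output produced in slot $(i,s)$
when it contains $y$. This number does not depend on the other slots. Since the
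bimachine extends $f_m$, the family $(\xi_{i,s})$ satisfies the equation of
every test of $v$.

By Lemma~\ref{lem:equations}, every $v\in K_m$ thus has a certificate of cost at
most $H$. By Lemma~\ref{lem:cert}, the computation is finite.
\end{proof}

\subsection{Undecidable fragments}

\begin{cor}\label{cor:undec}
The extension problem is undecidable for \FOd, and for \Bsig n for every
$n\ge2$.
\end{cor}
\begin{proof}
Every \FOd-definable language is \Sig2-definable~\cite{TW98}. This gives (1)
and (3) for all these fragments, and it remains to check (2).

Let $L$ be defined by an \FOd-sentence. Restrict its quantifiers to the
positions $x$ such that all positions $y\ge x$ carry a letter of $A$. This
condition uses two variables. The conjunction of the result with an
\FOd-sentence for $\Sigma^*bA^*$ defines $\Sigma^*b(L\cap A^*)$.

Let $L$ be defined by a \Sig n-sentence $\phi$, with $n\ge2$. Then
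$\Sigma^*b(L\cap A^*)$ is defined by
\[
\exists x\ \Bigl(b(x)\wedge\forall y\,\bigl(y>x\rightarrow
\textstyle\bigvee_{a\in A}a(y)\bigr)\wedge\phi^{>x}\Bigr),
\]
where $\phi^{>x}$ is $\phi$ relativized to the positions after $x$. This is
equivalent to a \Sig n-sentence. A word has at most one factorization in
$\Sigma^*bA^*$. So the map $L\mapsto\Sigma^*b(L\cap A^*)$ commutes with unions,
and with complements taken relative to $\Sigma^*bA^*$. Property (2) follows for
\Bsig n.
\end{proof}

\section*{Conclusion}
One can decide whether a rational transduction has a first-order extension. One
cannot decide whether it has an extension with two variables, or at a given
level $n\ge2$ of the alternation hierarchy. For \FOd\ and \Bsig2, both the
separation of languages and the definability of transductions are decidable, so
the transfer theorem of~\cite{FGL19} has no counterpart for separation.

Two questions are not settled here. The fragment \Bsig1 does not satisfy
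properties (1) and (2), and we do not know whether its extension problem is
decidable. One may also ask for first-order extensions of two-way transducers.
Their output on a factor is spread over several passes, so roots can no longer
be taken one loop at a time, and Lemma~\ref{lem:positive} would need a
replacement.

\end{document}
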